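\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Pf}{\mathsf{P_f}}
\newcommand{\qe}{\hookrightarrow}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}

\title{Graded trees and transfinite sequences of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transfinite sequences with finite range and length less than $\alpha$ over a well-quasi-order $Q$ are well-quasi-ordered by embeddability. Bounds on their maximal order type have been available only for $\alpha\le\omega^\omega$. We show that the indecomposable sequences of countable length are equivalent to finite trees whose internal vertices carry ordinals increasing towards the leaves, and that those of arbitrary length embed into such trees. This gives the exact maximal order type, as a composition of Veblen functions applied to $o(Q)$, for $\alpha=\omega^\lambda$ with $\lambda$ a countable limit ordinal, and for every multiplicatively indecomposable $\alpha>\omega$, countable or not. For no other countable $\alpha\ge\omega^\omega$ is the type determined by $o(Q)$. We also prove an upper bound for every $\alpha\ge\omega^\omega$. For countable $\alpha$ and $o(Q)\ge\omega^2$, it is optimal up to adding $2$ to $o(Q)$.
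\end{abstract}

\maketitle

\section{Introduction}

A quasi-order (qo) $Q$ is a well-quasi-order (wqo) if every infinite sequence in it has terms $x_i\le x_j$ with $i<j$. De Jongh and Parikh \cite{dJP} showed that among the well-orders that linearize a wqo there is a longest one. Its order type $o(Q)$ is the \emph{maximal order type} of $Q$, and a basic question about any construction on wqos is how it acts on this ordinal.

For Higman's order on finite sequences, the answer is due to de Jongh, Parikh and Schmidt \cite{dJP,Schmidt}. Transfinite sequences over a wqo need not form a wqo, but Nash-Williams \cite{NW} proved that those with finite range do. Let $s^F_\alpha(Q)$ be the wqo of non-empty sequences with finite range and length less than $\alpha$, and let $i^F_\alpha(Q)$ be its suborder of indecomposable sequences. Schmidt proposed an upper bound on $o(s^F_\alpha(Q))$ for general $\alpha$. Weiermann found a gap in the proof, and the problem has remained open; see \cite{Altman,CP}. Altman \cite{Altman} gave upper bounds for $\alpha<\omega^\omega$. Chopra and Pakhomov \cite{CP} settled the case $\alpha=\omega^\omega$: for $o(Q)\ge2$ the type is $\varepsilon_{-2+o(Q)}$, up to a correction at fixed points. This paper treats the longer lengths. Section~\ref{sec:wqo} collects the facts about wqos and the Veblen functions $\varphi_\beta$ that we need.

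Our main tool is a qo of \emph{graded trees}. These are finite trees with leaves labelled from $Q$ and internal vertices labelled by ordinals that increase away from the root. In Section~\ref{sec:trees} we compute its maximal order type (Theorem~\ref{thm:trees}). We also show that every set of graded trees with finitely many labels is described, up to downward closure, by a single graded tree (Proposition~\ref{prop:complete}). This is what allows finite trees to represent sequences beyond length $\omega^\omega$.

In Section~\ref{sec:seq} we embed the indecomposable sequences into the graded trees, and prove that the embedding is an equivalence for countable lengths (Theorem~\ref{thm:corr}). It follows that for $o(Q)\ge2$ and a countable limit ordinal $\lambda=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ in Cantor normal form,
\[
o\bigl(s^F_{\omega^\lambda}(Q)\bigr)=\varphi_{\beta_1}\bigl(\varphi_{\beta_2}(\cdots\varphi_{\beta_k}(-2+o(Q))\cdots)\bigr),
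\]
with an explicit correction of the innermost argument at fixed points. The theorem of \cite{CP} is the case $\lambda=\omega$. For uncountable $\lambda$ this formula can fail. Our main result, Theorem~\ref{thm:main}, gives the correct value for a class of $\lambda$ that contains all countable limit ordinals and all infinite powers of $\omega$. Theorem~\ref{thm:bounds} bounds $o(s^F_\alpha(Q))$ for every $\alpha\ge\omega^\omega$, and Corollary~\ref{cor:function} shows that no other countable $\alpha\ge\omega^\omega$ admits a formula in terms of $o(Q)$. Section~\ref{sec:related} discusses related work and what remains open.

\section{Well-quasi-orders}\label{sec:wqo}

\subsection{Ordinal invariants}

For $x\in Q$ put $L_Q(x)=\{y: x\not\le y\}$, and let $L_\bot(x)$ be the set of elements incomparable with $x$. We drop the subscript $Q$ when it is clear. A qo is a wqo iff every $L(x)$ is one, and then its maximal order type and its \emph{width} satisfy
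\[
o(Q)=\sup_{x\in Q}\bigl(o(L(x))+1\bigr),\qquad w(Q)=\sup_{x\in Q}\bigl(w(L_\bot(x))+1\bigr).
\]
Thus $w(Q)$ is the rank of the tree of finite sequences of pairwise incomparable elements, and $w(Q)\le o(Q)$. An upper bound on $o(P)$ will always include the assertion that $P$ is a wqo. The downward closed subsets of a wqo are well-founded under inclusion.

We write $P\qe Q$ if there is a map $f\colon P\to Q$ such that $f(x)\le f(y)$ implies $x\le y$. Let $Q^{<\omega}$ be Higman's order. Let $\Pf(Q)$ be the set of finite subsets of $Q$, where $X\le Y$ if each element of $X$ is below an element of $Y$. We use the following known facts. For (1)--(3) see \cite{dJP,Schmidt,DSS}; for (4) and (5) see \cite[Theorems 3.3 and 3.11, and Section 4]{Abriola}.

\begin{proposition}\label{prop:facts}
Let $Q$ be a wqo.
\begin{enumerate}
\item If $P\qe Q$, then $o(P)\le o(Q)$ and $w(P)\le w(Q)$. Moreover, $o(Q)\qe Q$.
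\item If a qo $P$ is the union of wqos $P_0$ and $P_1$, then $o(P)\le o(P_0)\oplus o(P_1)$, where $\oplus$ is the natural sum.
\item $o(Q^{<\omega})\le\omega^{\omega^{o(Q)+1}}$.
\item $o(\Pf(Q))\le2^{o(Q)}$, and $w(\Pf(Q))\ge2^{w(Q)}$ if $w(Q)$ is infinite.
\item For every ordinal $\xi$ there is a wqo $P$ with $o(P)=w(P)=\xi$.
\end{enumerate}
\end{proposition}

\subsection{Veblen functions}

Recall that $\varphi_0(\xi)=\omega^\xi$, and that for $\beta\ge1$ the function $\varphi_\beta$ enumerates the common fixed points of the $\varphi_{\beta'}$ with $\beta'<\beta$. Its values are epsilon numbers. The epsilon numbers are also the solutions of $2^\theta=\theta$ above $\omega$.

\begin{definition}
Let $\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_k}+n$, where $\beta_1\ge\dots\ge\beta_k\ge1$ and $k,n<\omega$. We put
\[
E_\gamma=\varphi_{\beta_1}\circ\dots\circ\varphi_{\beta_k}\circ E_1^{\,n},\qquad\text{where } E_1(\xi)=2^\xi .
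\]
\end{definition}

Each $E_\gamma$ is strictly increasing. The values of $\varphi_\beta$ are fixed by $E_1$ and by all $\varphi_{\beta'}$ with $\beta'<\beta$, so $E_{\gamma+\delta}=E_\gamma\circ E_\delta$.

\begin{definition}\label{def:G}
For $\beta\ge1$ and $\xi\ge2$, let
\[
\iota_\beta(\xi)=\begin{cases}
\xi+1&\text{if $\xi=\zeta+n$ with $\varphi_\beta(\zeta)=\zeta$ and $n<\omega$,}\\
\xi-1&\text{if $\xi<\omega$ and $\varphi_\beta(0)=\beta$,}\\
-2+\xi&\text{otherwise.}
\end{cases}
\]
Put $g_\beta(\xi)=\varphi_\beta(\iota_\beta(\xi))$ and $g_\beta(1)=\omega^\beta$. For a limit ordinal $\lambda$ whose Cantor normal form ends in $\omega^\beta$, put $G_\lambda(\xi)=E_\lambda(\iota_\beta(\xi))$.
\end{definition}

The function $g_1$ is the function $g$ of \cite{CP}. Note that $g_\beta(\xi)\le\varphi_\beta(\xi+1)$ and $G_{\gamma+\lambda}=E_\gamma\circ G_\lambda$.

\begin{lemma}\label{lem:g}
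Let $\xi\ge2$.
\begin{enumerate}
\item $g_\beta(\xi)$ is the least value of $\varphi_\beta$ that exceeds $\xi$ and all $g_\beta(\xi')$ with $1\le\xi'<\xi$.
\item If $\lambda=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ is a limit ordinal in Cantor normal form, then $G_\lambda(\xi)=g_{\beta_1}(\cdots g_{\beta_k}(\xi)\cdots)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\varphi_\beta(0)\ge\omega^\beta$, with equality iff $\varphi_\beta(0)=\beta$. This settles $\xi=2$. At each later successor, $\iota_\beta$ increases by one. At a limit $\xi$ the earlier values are cofinal in $\varphi_\beta(\xi)$, which exceeds $\xi$ unless $\xi$ is a fixed point.

(2) Let $\theta=g_\beta(\xi)$ and $\beta'\ge\beta$. Since $\iota_\beta(\xi)\le\xi+1<\theta$, we get $\varphi_{\beta'}(\theta)\ge\varphi_\beta(\theta)>\theta$. As $\theta$ is a limit ordinal, $g_{\beta'}(\theta)=\varphi_{\beta'}(\theta)$. Now induct on $k$.
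\end{proof}

\section{Graded Trees}\label{sec:trees}

We introduce the qo of graded trees, compute its maximal order type, and describe its downward closed subsets.

\subsection{Finite graded trees}

It is convenient to record only the leaves of a tree and the ordinals at which they separate.

\begin{definition}
A \textbf{forest} over a qo $Q$ is a triple $t=(A,\ell,d)$. Here $A$ is a finite non-empty set of \emph{points}, $\ell\colon A\to Q$ assigns \emph{labels}, and $d$ is a symmetric ordinal-valued function on $A\times A$ with
\[
d(a,c)\ge\min\{d(a,b),d(b,c)\}.
\]
In particular $d(a,a)\ge d(a,b)$. The values of $d$ are the \textbf{levels} of $t$, and the largest is its \textbf{height} $\hgt(t)$. A forest with one point and level $0$ is a \textbf{leaf}, and is identified with its label. A forest all of whose levels are positive is a \textbf{proper tree}. A (graded) \textbf{tree} is a leaf or a proper tree.
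\end{definition}

To draw a proper tree, take the points as the leaves of a finite rooted tree whose internal vertices carry ordinals increasing away from the root. Then $d(a,b)$ is the ordinal at the last internal vertex common to the branches to $a$ and $b$.

\begin{definition}
A \textbf{homomorphism} from a forest $s$ to a forest $t$ is a map $f$ on points such that $\ell(a)\le\ell(fa)$ and $d(a,b)\le d(fa,fb)$ for all $a,b$. We write $s\le t$ if there is one. We write $s\ll t$ if there is one with $d(a,b)<d(fa,fb)$ for all $a,b$, including $a=b$. The qo of trees over $Q$ of height less than $1+\delta$ is denoted by $\T_\delta(Q)$.
\end{definition}

If $\Sigma$ is a set of non-zero ordinals of order type $\delta$, then the leaves and the trees with all levels in $\Sigma$ form a copy of $\T_\delta(Q)$. Relabelling shows that $P\qe Q$ implies $\T_\delta(P)\qe\T_\delta(Q)$.

We need three operations.
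\begin{itemize}
\item If $h$ is weakly increasing on the levels of $t$, then $h[t]=(A,\ell,h\circ d)$ is a forest. For $h(\xi)=\xi+\eta$ we write $t+\eta$.
\item The \textbf{join} $J_\xi(t_1,\dots,t_k)$ is the disjoint union of the $t_i$, with level $\xi$ between different parts, and with all levels below $\xi$ raised to $\xi$.
\item For $\xi\ge1$, the relation ``$a=b$ or $d(a,b)\ge\xi$'' is an equivalence relation on the points of $t$. Its classes are the \textbf{$\xi$-components} of $t$. We regard a class $\{a\}$ with $d(a,a)<\xi$ as the leaf $\ell(a)$. We regard any other class as a proper tree with the structure inherited from $t$, so that all its levels are at least $\xi$.
\end{itemize}
Every component of $t$ is $\le t$, and a tree below a forest is below one of its $1$-components. If all levels of $r$ are at least $\xi\ge1$, then taking unions of homomorphisms gives
\begin{align}
J_\xi(t_1,\dots,t_k)\le r&\iff t_i\le r\text{ for all }i,\label{eq:join}\\
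s\ll r&\iff C\ll r\text{ for every $\xi$-component $C$ of $s$.}\label{eq:comp}
\end{align}

\begin{lemma}\label{lem:contract}
Let $\xi=1+\delta$, and let $X$ be a set of trees whose $\xi$-components all belong to a set $P$ of trees. Then $X\qe\T_\delta(P)$. In particular,
\begin{equation}\label{eq:compose}
\T_{\delta+\delta'}(Q)\qe\T_\delta(\T_{\delta'}(Q)).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in X$ define $t/\xi\in\T_\delta(P)$ as follows. Its points are the $\xi$-components of $t$, each labelled by itself. For $C\ne C'$ let $d(C,C')=d(a,a')$, where $a\in C$ and $a'\in C'$; this does not depend on the choice of $a,a'$. If $C=\{a\}$ is a leaf, let $d(C,C)=d(a,a)$. If $C$ is proper, let $d(C,C)$ be any ordinal below $\xi$ that is at least $d(C,C')$ for all $C'\neq C$.

Suppose that $F\colon s/\xi\to t/\xi$ is a homomorphism, and let $f$ be the union of homomorphisms $C\to F(C)$. Then $f$ respects labels, and it respects the levels inside proper components. For any other pair $a\in C$, $a'\in C'$ we have
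\[
d(a,a')=d(C,C')\le d(FC,FC').
\]
The last ordinal equals $d(fa,fa')$ unless $FC=FC'$ is proper, and in that case $d(fa,fa')\ge\xi$. So $s\le t$.
\end{proof}

\subsection{Maximal order types}

From now on $Q$ is a non-empty wqo.

\subsubsection{Upper bounds}

A proper tree in $\T_1(Q)$ is compared with others through its set of labels. Proposition~\ref{prop:facts} therefore gives
\begin{equation}\label{eq:T1}
o(\T_1(Q))\le o(Q)\oplus2^{o(Q)}.
\end{equation}

\begin{proposition}\label{prop:upper}
For $\beta\ge1$ we have $o(\T_{\omega^\beta}(Q))\le g_\beta(o(Q))$.
\end{proposition}

\begin{proof}
We induct on $\beta$, and for fixed $\beta$ on $o(Q)$. If $o(Q)=1$, then trees are compared by their heights, and the type is $\omega^\beta$. Let $o(Q)\ge2$ and $\theta=g_\beta(o(Q))$.

The ordinal $\theta$ is closed under $\xi\mapsto\xi\oplus2^\xi$ and under $g_{\beta'}$ for $1\le\beta'<\beta$. Apply \eqref{eq:compose} along the Cantor normal form of $\delta$, and use \eqref{eq:T1} and the induction hypothesis on $\beta$. This gives
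\begin{equation}\label{eq:closed}
o(\T_\delta(P))<\theta\quad\text{whenever $\delta<\omega^\beta$ and $o(P)<\theta$.}
\end{equation}

Fix $t\in\T_{\omega^\beta}(Q)$, and choose $\delta<\omega^\beta$ with $\hgt(t)\le1+\delta$. Let $C$ be a proper $(1+\delta)$-component of some $s\in L(t)$. If every label of $t$ were below a label of $C$, we would have $t\le C\le s$. So all labels of $C$ lie in $L_Q(q)$ for some label $q$ of $t$. Hence the components of members of $L(t)$ belong to
\[
P=Q\cup\bigcup_{q\text{ a label of }t}\T_{\omega^\beta}(L_Q(q)).
\]
This is a finite union. By the induction hypothesis on $o(Q)$ and Lemma~\ref{lem:g}(1), each part has type less than $\theta$, so $o(P)<\theta$. Lemma~\ref{lem:contract} and \eqref{eq:closed} give $o(L(t))<\theta$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $o(Q)+2\le\zeta$, then $o(\T_\delta(Q))+2\le E_\delta(\zeta)$ for every $\delta$.
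\end{corollary}

\begin{proof}
By \eqref{eq:compose} it suffices to treat $\delta=1$ and $\delta=\omega^\beta$ with $\beta\ge1$. Let $\xi=o(Q)$. In the first case, $(\xi\oplus2^\xi)+2\le2^\xi\cdot2+2\le2^{\xi+2}$. In the second, $g_\beta(\xi)\le\varphi_\beta(\xi+1)<\varphi_\beta(\zeta)$, and $\varphi_\beta(\zeta)$ is a limit ordinal.
\end{proof}

\subsubsection{Lower bounds}

As in \cite{CP}, we bound the width from below. For $\gamma\ge1$ and a wqo $P$, let $\U_\gamma(P)$ consist of the proper trees over $P$ with $d(a,a)=1+\gamma$ for all $a$, and $d(a,b)<1+\gamma$ for all $a\ne b$. Its one-point trees form a copy of $P$. The qo $\U_1(P)$ is equivalent to $\Pf(P)\setminus\{\emptyset\}$, so $w(\U_1(P))\ge2^{w(P)}$ when $w(P)$ is infinite.

\begin{lemma}\label{lem:subst}
Let $\gamma,\delta\ge1$.
\begin{enumerate}
\item $\U_\gamma(\U_\delta(Q))\qe\U_{\gamma+\delta}(Q)$.
\item $\U_\gamma(\T_\delta(Q))\qe\T_{\gamma+\delta}(Q)$ if $\delta$ is infinite.
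\item $\U_\gamma(\U_1(Q))\qe\T_{\gamma+1}(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a set of trees over $Q$ whose levels are all at least $1+\gamma$. Given $t\in\U_\gamma(P)$, replace each point by the tree that labels it, and put level $d(a,b)$ between the trees that replace distinct points $a,b$. The $(1+\gamma)$-components of the result are the substituted trees. A homomorphism between two such results maps components into components, and so induces a homomorphism in $\U_\gamma(P)$.

It remains to realize the inner qo as such a set $P$. For (1), change each level $1+\xi$ to $1+\gamma+\xi$. For (2), change each level $\xi$ to $1+\gamma+\xi$. For (3), change every level to $1+\gamma$.
\end{proof}

The next argument shows that a width is a Veblen value by embedding a qo into itself. Smirnov \cite{Smirnov} uses an argument of the same kind for the $h$-preorder.

\begin{proposition}\label{prop:U}
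Let $\beta\ge1$, and let $X$ and $P$ be wqos.
\begin{enumerate}
\item If $w(X)>\omega$ and $\U_\gamma(X)\qe X$ whenever $1\le\gamma<\omega^\beta$, then $w(X)$ is a value of $\varphi_\beta$.
\item If $w(P)\ge\omega+1+\xi$, then $w(\U_{\omega^\beta}(P))\ge\varphi_\beta(\xi)$.
\end{enumerate}
Consequently, $w(\U_\gamma(P))\ge E_\gamma(w(P))$ whenever $\gamma\ge1$ and $w(P)\ge\omega^2$.
\end{proposition}

\begin{proof}
We prove (1) and (2) together by induction on $\beta$.

(1) Let $\theta=w(X)$. The case $\gamma=1$ gives $\theta\ge2^\theta$, so $\theta$ is an epsilon number and $\theta=\omega+1+\theta$. For $1\le\beta'<\beta$, statement (2) for $\beta'$ gives $\theta\ge w(\U_{\omega^{\beta'}}(X))\ge\varphi_{\beta'}(\theta)$. So $\theta$ is fixed by every $\varphi_{\beta'}$ with $\beta'<\beta$.

(2) We induct on $\xi$. The qo $X=\U_{\omega^\beta}(P)$ contains a copy of $P$. By Lemma~\ref{lem:subst}(1) it satisfies the hypothesis of (1), so $w(X)$ is a value of $\varphi_\beta$. Let $\xi'<\xi$, and choose $q\in P$ with $w(L_\bot(q))\ge\omega+1+\xi'$. The one-point tree labelled $q$ is incomparable with every member of $\U_{\omega^\beta}(L_\bot(q))$. Hence $w(X)>\varphi_\beta(\xi')$. As this holds for all $\xi'<\xi$, we get $w(X)\ge\varphi_\beta(\xi)$.

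For the last assertion, note that $\omega+1+\xi=\xi$ for $\xi\ge\omega^2$, and apply Lemma~\ref{lem:subst}(1) along the Cantor normal form of $\gamma$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\beta\ge1$ and $o(Q)\ge2$, then $w(\T_{\omega^\beta}(Q))\ge g_\beta(o(Q))$.
\end{proposition}

\begin{proof}
Since $o(Q)\qe Q$, we may assume that $Q$ is an ordinal. Put $\theta_\xi=w(\T_{\omega^\beta}(\xi))$ for $\xi\ge2$. We prove three inequalities.

\emph{First, $\theta_2>\omega^\beta$.} Adapting a family of trees from \cite{CP}, let
\[
x(i,j)=J_1\bigl(J_i(0),\,J_2(1,J_j(0))\bigr)\qquad(3\le j<i<\omega^\beta).
\]
A homomorphism $x(i,j)\to x(i',j')$ sends the point labelled $1$ to the point labelled $1$. It must therefore send $J_j(0)$ to $J_{j'}(0)$, so $j\le j'$. Comparing heights gives $i\le i'$. Thus a descending sequence $j_0>\dots>j_m$ in $[3,\omega^\beta)$ yields the antichain $(x(j_0+1+l,\,j_l))_{l\le m}$, and extending the sequence extends the antichain. So these trees form a qo of width at least $\omega^\beta$. All of them are incomparable with $J_3(1)$.

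\emph{Second, $\theta_\xi>\xi$.} We may assume that $\xi$ is infinite. A descending sequence $q_0>\dots>q_m$ in $[1,\xi)$ yields the antichain $(J_1(q_l,J_{3+l}(0)))_{l\le m}$, and all these trees are incomparable with $J_2(1)$.

\emph{Third, $\theta_\xi>\theta_{\xi'}$ for $2\le\xi'<\xi$.} The leaf $\xi'$ is incomparable with every proper tree whose labels are below $\xi'$. Changing each level $\zeta$ to $1+\zeta$ embeds $\T_{\omega^\beta}(\xi')$ into those trees.

By Lemma~\ref{lem:subst}(2) and Proposition~\ref{prop:U}(1), each $\theta_\xi$ is a value of $\varphi_\beta$. Now $\theta_\xi\ge g_\beta(\xi)$ follows by induction from Lemma~\ref{lem:g}(1).
\end{proof}

\subsubsection{Results}

\begin{theorem}\label{thm:trees}
Let $Q$ be a wqo.
\begin{enumerate}
\item If $\lambda$ is a limit ordinal and $o(Q)\ge2$, then $o(\T_\lambda(Q))=w(\T_\lambda(Q))=G_\lambda(o(Q))$.
\item If $\gamma\ge\omega$ and $w(Q)\ge\omega^2$, then $w(\T_\gamma(Q))\ge E_\gamma(w(Q))$.
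\end{enumerate}
\end{theorem}

\begin{proof}
(1) The upper bound on $o$ follows from \eqref{eq:compose}, Proposition~\ref{prop:upper} and Lemma~\ref{lem:g}(2). For the lower bound on $w$, split off the last term of the Cantor normal form: $\lambda=\lambda'+\omega^\beta$. If $\lambda'=0$, use Proposition~\ref{prop:lower}. Otherwise $\U_{\lambda'}(\T_{\omega^\beta}(Q))\qe\T_\lambda(Q)$, and Propositions~\ref{prop:U} and~\ref{prop:lower} bound the width below by $E_{\lambda'}(g_\beta(o(Q)))=G_\lambda(o(Q))$.

(2) For limit $\gamma$ this follows from (1), because $\iota_\beta(\xi)\ge\xi$ for infinite $\xi$. For successor $\gamma$, use Lemma~\ref{lem:subst}(3) and Proposition~\ref{prop:U}.
\end{proof}

\subsection{Downward closed sets}

A proper tree $t$ determines the downward closed set $D(t)$ of all trees $s\ll t$. We show that $D(t)$ determines $t$ up to equivalence, and that over a finite $Q$ every non-empty downward closed set arises in this way.

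\begin{lemma}\label{lem:density}
Let $t$ be a proper tree and $r$ a tree. Then $t\le r$ iff $s\ll r$ for every $s\in D(t)$.
\end{lemma}

\begin{proof}
The forward direction is clear. For the converse, $r$ is proper because $D(t)\ne\emptyset$. For $\xi\ge1$, let $h(\xi)$ be the largest ordinal below $\xi$ that is $0$ or a level of $r$. The $1$-components of $h[t]$ lie in $D(t)$, so $h[t]\ll r$ by \eqref{eq:comp}. A level of $r$ that exceeds $h(\xi)$ is at least $\xi$, so the same map witnesses $t\le r$.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $X$ be a non-empty set of trees whose labels lie in a finite set $Q_0\subseteq Q$. Then there is a proper tree $t$ with labels in $Q_0$ such that $D(t)$ is the downward closure of $X$.
\end{proposition}

\begin{proof}
We may assume that $Q=Q_0$. Indeed, if $f$ witnesses $s\ll t$, or $s\le x$ for some $x\in X$, then relabelling $s$ by $\ell\circ f$ gives a tree over $Q_0$ that lies above $s$ and has the same property.

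Let $D$ be the downward closure of $X$. Its heights are bounded, so it lies in a wqo $\T_\delta(Q)$. We may therefore induct on $D$ under inclusion.

Suppose that $x,y\in D$ have no common upper bound in $D$. Then $D$ is the union of the smaller non-empty downward closed sets $D\cap L(x)$ and $D\cap L(y)$. Write these as $D(t_1)$ and $D(t_2)$. If a tree satisfies $s\ll J_1(t_1,t_2)$, it is mapped into one of the two parts. So $t=J_1(t_1,t_2)$ works.

Now let $D$ be directed. If it consists of leaves, it has a largest element $q$, and $t=J_1(q)$ works. Otherwise, let $\xi\ge1$ be least such that $D$ is not closed under $J_\xi$. It exists because the heights are bounded. Let $D'$ be the downward closure of those members of $D$ that are leaves or have all their levels at least $\xi$.

We claim that $D'\neq D$. Choose $s_1,\dots,s_k\in D$ with $J_\xi(s_1,\dots,s_k)\notin D$, and a proper tree $s_0\in D$ above all of them. If $s_0$ were in $D'$, it would be below some $r\in D$ with all levels at least $\xi$. This contradicts \eqref{eq:join}.

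So $D'=D(t')$ for some proper tree $t'$. Put $t=J_\xi(t')$. Let $s$ be a tree and $C$ one of its $\xi$-components. Since $C$ is a leaf or has all levels at least $\xi$,
\[
C\ll t\iff C\ll t'\iff C\in D'\iff C\in D .
\]
By \eqref{eq:comp}, it remains to show that $s\in D$ whenever all its $\xi$-components $C_1,\dots,C_m$ are in $D$. If $s$ has no level in $[1,\xi)$, it is its own only component. Otherwise let $\eta$ be its largest level below $\xi$. Then $s\le J_\eta(C_1,\dots,C_m)$, and this join is in $D$ by the minimality of $\xi$.
\end{proof}

\section{Transfinite Sequences with Finite Range}\label{sec:seq}

We now relate sequences to graded trees. Countable lengths need only Sections~\ref{sub:ind}--\ref{sub:back}. Section~\ref{sub:unc} supplies the sharper upper bound needed for uncountable lengths.

\subsection{Indecomposable sequences}\label{sub:ind}

A \emph{sequence} is a map $u\colon|u|\to Q$ with finite range, where $|u|$ is a non-zero ordinal. We write $u\preceq v$ if there is a strictly increasing $f\colon|u|\to|v|$ with $u(i)\le v(f(i))$ for all $i$. Concatenation is written as a sum, and $u^\omega=u+u+\cdots$. Sequences of length $1$ are \emph{letters}. A sequence is \emph{indecomposable} if it embeds into each of its non-empty tails. Its length is then a power of $\omega$. Every $u^\omega$ is indecomposable.

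We use two standard facts.
\begin{enumerate}
\item[(S1)] Every sequence is a finite sum of indecomposable sequences.
\item[(S2)] If $u$ is indecomposable and $u\preceq v_1+\dots+v_k$, then $u\preceq v_j$ for some $j$.
\end{enumerate}
For (S1), Nash-Williams' theorem provides a $\preceq$-least tail. This tail is indecomposable, and the part before it is shorter than the whole sequence. For (S2), some tail of $u$ is mapped into a single $v_j$. Note that (S1) gives $s^F_\alpha(Q)\qe i^F_\alpha(Q)^{<\omega}$.

Write $u\lhd v$ if $u$ embeds into a proper initial segment of $v$. If $v$ is indecomposable, then $u$ also embeds into a bounded part of every tail of $v$. Let $I(v)$ be the set of indecomposable sequences that occur as intervals in proper initial segments of $v$. They are all shorter than $v$.

\begin{lemma}\label{lem:I}
Let $u,v$ be indecomposable.
\begin{enumerate}
\item $u\lhd v$ iff $u\preceq x$ for some $x\in I(v)$.
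\item If $|u|>1$, then $u\preceq v$ iff $x\lhd v$ for every $x\in I(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (S1) and (S2), and the forward direction of (2) is clear. For the converse, a proper initial segment of $u$ is a finite sum of members of $I(u)$. These can be embedded one after another into bounded parts of $v$. So every proper initial segment of $u$ embeds into $v$.

Now use the leftmost embedding, as in \cite{PS}. Let $f(i)$ be the least $j$ above all earlier values of $f$ such that $u(i)\le v(j)$. By induction, $f(i)$ exists and is at most the value at $i$ of any embedding of an initial segment that contains $i$. Since $|u|$ is a limit ordinal, $f$ is total.
\end{proof}

\subsection{From sequences to trees}

\begin{definition}
By recursion on length, we assign to each indecomposable $v$ a tree $\Phi(v)$ with labels in the range of $v$. A letter is sent to the corresponding leaf. If $|v|>1$, then $\Phi(v)$ is a proper tree such that
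\[
D(\Phi(v))\text{ is the downward closure of }\{\Phi(x):x\in I(v)\}.
\]
Such a tree exists by Proposition~\ref{prop:complete}. We choose one with as few points as possible.
\end{definition}

For example, let $Q=\{0<1\}$. Up to equivalence, $\Phi$ sends the constant sequence $0^{\omega^\xi}$ to $J_\xi(0)$, and $\sum_{n<\omega}(0^{\omega^n}+\langle1\rangle)$ to $J_1(J_\omega(0),1)$.

\begin{proposition}\label{prop:Phi}
For indecomposable $u$ and $v$,
\[
u\preceq v\iff\Phi(u)\le\Phi(v),\qquad u\lhd v\iff\Phi(u)\ll\Phi(v),\qquad |v|=\omega^{\hgt(\Phi(v))}.
\]
In particular, $\Phi$ embeds $i^F_{\omega^\gamma}(Q)$ into $\T_\gamma(Q)$ for every infinite $\gamma$.
\end{proposition}

\begin{proof}
We induct on $|v|$, for all $u$ at once. The case of a letter $v$ is immediate. Let $|v|=\omega^\xi>1$. The second equivalence follows from Lemma~\ref{lem:I}(1) and the first equivalence for the members of $I(v)$.

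If $u$ is a letter, the first equivalence says the same as the second. Otherwise, by Lemma~\ref{lem:I}(2), $u\preceq v$ iff $\Phi(x)\ll\Phi(v)$ for all $x\in I(u)$. By Lemma~\ref{lem:density}, this holds iff $\Phi(u)\le\Phi(v)$.

Finally, a proper tree $t$ has height $\sup\{\hgt(s)+1:s\in D(t)\}$. The lengths of the members of $I(v)$ are exactly the $\omega^\zeta$ with $\zeta<\xi$, by (S1). So $\hgt(\Phi(v))=\xi$.
\end{proof}

\subsection{From trees to sequences}\label{sub:back}

Not every tree of uncountable height comes from a sequence. The following intervals of ordinals account for the difference.

\begin{definition}
Let $\kappa$ be an uncountable regular cardinal. A \textbf{$\kappa$-block} is an interval $[\mu,\mu+\kappa)$ with $\cf\mu=\kappa$. Its \textbf{interior} is $(\mu,\mu+\kappa)$. Let $\Lambda$ be the class of ordinals that lie in the interior of no block. We write $\hat\xi$ for the least member of $\Lambda$ above $\xi$, and $\gamma^*$ for the order type of $\Lambda\cap\gamma$.
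\end{definition}

Every ordinal $\gamma\le\omega_1$ is in $\Lambda$ and satisfies $\gamma^*=\gamma$. Ordinals in the interior of a $\kappa$-block have cofinality less than $\kappa$, so any two blocks are nested or disjoint. A block containing $\xi$ starts at an initial partial sum of the Cantor normal form of $\xi$, so only finitely many blocks contain $\xi$. If $[\mu,\mu+\kappa)$ is the largest of them, then $\hat\xi=\mu+\kappa$. If there is none, then $\hat\xi=\xi+1$. We write $\hat t$ for the result of applying $\xi\mapsto\hat\xi$ to the levels of $t$.

\begin{lemma}\label{lem:sum}
Let $\nu$ be an infinite regular cardinal. Let $(u_i)_{i<\nu}$ be indecomposable sequences over a common finite set, each of which occurs cofinally often in this list. Then $v=\sum_{i<\nu}u_i$ is indecomposable, and $u_i\lhd v$ for all $i$.

Suppose further that $r$ is a tree with $\Phi(u_i)\ll r$ for all $i$, and that either $\nu=\omega$ or all levels of $r$ have cofinality $\nu$. Then $\Phi(v)\le r$.
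\end{lemma}

\begin{proof}
Since $\nu$ is regular, $v$ embeds summand by summand into each of its tails. Clearly $u_i\lhd v$. By Lemma~\ref{lem:density}, it remains to show that $\Phi(x)\ll r$ for each $x\in I(v)$. Choose $j<\nu$ with $x\preceq\sum_{i<j}u_i$. If $\nu=\omega$, we are done by (S2).

Let $\nu>\omega$. Let $h(\xi)$ be the supremum of those levels of the trees $\Phi(u_i)$, $i<j$, that are below $\xi$, and put $r'=h[r]$. Then $\Phi(u_i)\le r'$ for $i<j$. Also $r'+j\ll r$, because the levels of $r$ have cofinality $\nu$. So it suffices to show, by induction on $k\le j$, that every indecomposable $y\preceq\sum_{i<k}u_i$ satisfies $\Phi(y)\le r'+k$.

For successor $k$ this follows from (S2). Let $k$ be a limit. If $y$ is a letter, it embeds into a shorter sum. Otherwise each $z\in I(y)$ embeds into $\sum_{i<k'}u_i$ for some $k'<k$. Then $\Phi(z)\le r'+k'\ll r'+k$, and Lemma~\ref{lem:density} applies.
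\end{proof}

\begin{proposition}\label{prop:realize}
For every tree $t$ there is an indecomposable sequence $v$, using only labels of $t$, such that $t\le\Phi(v)\ll\hat t$.
\end{proposition}

\begin{proof}
We induct on the natural sum of the distinct levels of $t$. For a leaf, take the corresponding letter. Let $t$ be proper. Let $\nu$ be the minimum of $\max\{\omega,\cf\xi\}$ over the levels $\xi$ of $t$, and call a level \emph{active} if it attains this minimum.

For each active $\xi$, fix a cofinal subset $C_\xi$ of $\xi$ of size at most $\nu$, whose members are at least as large as all levels below $\xi$. (For a successor, take $C_\xi=\{\xi-1\}$.) Let $H$ be the set of maps $h$ that send each active $\xi$ into $C_\xi$ and fix the other levels. These maps are weakly increasing, and $|H|\le\nu$.

For each $h\in H$ and each $1$-component $s$ of $h[t]$, the induction hypothesis gives $u_s$ with $s\le\Phi(u_s)\ll\hat s$. Let $v$ be a sum of $\nu$ terms that lists each $u_s$ cofinally often. Every tree in $D(t)$ is below some $h[t]$, and hence below some $s\le\Phi(u_s)\ll\Phi(v)$. Lemma~\ref{lem:density} gives $t\le\Phi(v)$.

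For the other inequality we define a map $k$ on the levels of $t$. If $\xi$ is active and $\xi\in\Lambda$, let $k(\xi)=\xi$. Any other level $\xi$ either lies in the interior of a block or has cofinality greater than $\nu$. In both cases it lies in a block of length greater than $\nu$, so $\cf\hat\xi>\nu$. For such $\xi$ let $k(\xi)=\zeta+\nu$, where $\zeta$ is the supremum of all levels below $\hat\xi$ of $t$ and of the trees $\Phi(u_s)$.

In both clauses $\xi\le k(\xi)<\hat\xi$. In the second clause $k(\xi)$ depends only on $\hat\xi$. Hence $k$ is weakly increasing, and $k[t]\ll\hat t$. If $\nu>\omega$, all levels of $k[t]$ have cofinality $\nu$.

Let $s$ be a component of $h[t]$, so that $\Phi(u_s)\ll\widehat{h[t]}$. A level of $\Phi(u_s)$ that is below $\widehat{h(\xi)}$ is also below $k(\xi)$. In the first clause this holds because $h(\xi)<\xi\in\Lambda$, and in the second by the choice of $\zeta$. So $\Phi(u_s)\ll k[t]$, and Lemma~\ref{lem:sum} gives $\Phi(v)\le k[t]\ll\hat t$.
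\end{proof}

\begin{theorem}\label{thm:corr}
Let $\gamma$ be an infinite ordinal.
\begin{enumerate}
\item If $\gamma\le\omega_1$, then $\Phi$ is an order-embedding of $i^F_{\omega^\gamma}(Q)$ into $\T_\gamma(Q)$ that is onto up to equivalence.
\item If $\gamma\in\Lambda$, then $\T_{\gamma^*}(Q)\qe i^F_{\omega^\gamma}(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each tree $t$, let $v_t$ be given by Proposition~\ref{prop:realize}.

(1) If $t$ has countable height, then $\hat t=t+1$, so $t\le\Phi(v_t)\le t$. Now use Proposition~\ref{prop:Phi}.

(2) The trees with all levels in $\Lambda\cap\gamma$ form a copy of $\T_{\gamma^*}(Q)$. For such a tree $t$, the height of $\Phi(v_t)$ is less than $\widehat{\hgt(t)}\le\gamma$, so $|v_t|<\omega^\gamma$. If $s$ is another such tree and $v_s\preceq v_t$, then $s\ll\hat t$. A member of $\Lambda$ below $\hat\xi$ is at most $\xi$, so $s\le t$.
\end{proof}

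\subsection{Uncountable lengths}\label{sub:unc}

We show that each block contributes only one level to the upper bound as well. The first step reduces the problem to finitely many cardinals. For a class $K$ of uncountable regular cardinals, let $\Lambda_K$ consist of the ordinals that lie in the interior of no $\kappa$-block with $\kappa\in K$. Let $\gamma^K$ be the order type of $\Lambda_K\cap\gamma$.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item $(\omega^\beta)^K=\omega^\beta$, except that for $\kappa\in K$ and $1\le n<\omega$ we have $(\kappa\cdot\omega)^K=\kappa+\omega$ and $(\kappa\cdot\omega^{n+1})^K=\kappa\cdot\omega^n$.
\item For every $\gamma$ there is a finite set $K$ of cardinals below $\gamma$ with $\gamma^K=\gamma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(\sigma)$ be the largest $\kappa\in K$ such that $\sigma$ lies in a $\kappa$-block, or $1$ if there is none. For $\xi>0$ we have $\cf(\sigma+\xi)=\cf\xi$, and therefore
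\begin{equation}\label{eq:shift}
\sigma+\xi\in\Lambda_K\iff\xi\in\Lambda_K\text{ and }\xi\ge\rho(\sigma).
\end{equation}

(1) We induct on the exponent. The case $0$ is trivial, and the limit case follows by continuity. To pass from $\beta$ to $\beta+1$, consider $\sigma=\omega^\beta\cdot m$ with $1\le m<\omega$. Then $\sigma\in\Lambda_K$, and $\rho(\sigma)$ is $\cf(\omega^\beta)$ if this cardinal is in $K$, and $1$ otherwise.

If $\rho(\sigma)=1$, then by \eqref{eq:shift} the set $\Lambda_K\cap[\sigma,\sigma+\omega^\beta)$ has order type $(\omega^\beta)^K$. If $\rho(\sigma)=\kappa\in K$, then $\beta$ is a limit ordinal, so $(\omega^\beta)^K=\omega^\beta$ and $\kappa^K=\kappa$. The same set then has order type $\omega^\beta$ if $\kappa<\omega^\beta$, and order type $1$ if $\kappa=\omega^\beta$. Hence $(\omega^{\beta+1})^K=(\omega^\beta)^K\cdot\omega$, unless $\omega^\beta=\kappa\in K$, when it is $\kappa+\omega$. This gives the stated values.

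(2) Let $\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ be in Cantor normal form. Let $K$ consist of the uncountable regular $\kappa$ such that, for some $i$, either $\kappa=\cf(\omega^{\beta_i})$ or $\beta_i=\kappa+n$ with $n<\omega$. Every block that contains a partial sum $\sigma$ has its length in $K$. So neither $\rho(\sigma)$ nor the truth of $\sigma\in\Lambda_K$ changes when we replace $K$ by the class of all uncountable regular cardinals. By (1), neither do $\rho(\sigma)^K$ and $(\omega^{\beta_i})^K$. By \eqref{eq:shift}, these data determine $\gamma^K$. Finally, cardinals $\kappa\ge\gamma$ can be dropped from $K$, since their blocks do not meet $\gamma$.
\end{proof}

Fix an uncountable regular cardinal $\kappa$. If $\xi=\mu+\eta$, where $\eta<\kappa$ and either $\mu=0$ or $\cf\mu=\kappa$, we call $\eta$ the \emph{offset} of $\xi$. Other ordinals have no offset.

\begin{definition}
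A forest is \textbf{$\kappa$-synchronous} if the following holds for all points $a,b,c,e$. If $d(a,b)$ lies in a $\kappa$-block, $d(a,c)\ge\kappa$, and $d(c,e)$ has an offset, then that offset is at most the offset of $d(a,b)$.
\end{definition}

In such a forest, the levels of a $\kappa$-component that lie in $\kappa$-blocks all have the same offset. If there are such levels, this offset bounds the levels at which the component is joined to the others.

\begin{proposition}\label{prop:sync}
For every indecomposable $u$, the tree $t=\Phi(u)$ is $\kappa$-synchronous.
\end{proposition}

\begin{proof}
We induct on $|u|$, and may assume that $|u|>1$. Every homomorphism $t\to t$ is onto, since otherwise its image would be an equivalent tree with fewer points. It is thus a permutation of finite order, and so it preserves $d$ exactly.

Call a map $h$ on the levels of $t$ \emph{admissible} if each $h(\xi)$ is less than $\xi$ and at least as large as every level below $\xi$. Suppose that $h$ is admissible, that $f$ witnesses $h[t]\le s$ for a forest $s$, and that $f'$ witnesses $s\ll t$. By admissibility, $f'f$ is a homomorphism $t\to t$, so it preserves $d$. Hence
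\begin{equation}\label{eq:squeeze}
h(d(a,b))\le d(fa,fb)<d(a,b)\quad\text{for all points }a,b\text{ of }t.
\end{equation}
Each $1$-component of $h[t]$ is below $\Phi(x)$ for some $x\in I(u)$. So \eqref{eq:squeeze} applies to a forest
\[
s_h=J_0(\Phi(x_1),\dots,\Phi(x_m))\qquad\text{with }x_1,\dots,x_m\in I(u).
\]
This forest is $\kappa$-synchronous by the induction hypothesis.

\emph{Case 1: no level of $t$ has cofinality $\kappa$.} Suppose that $a,b,c,e$ violate the condition, with $d(a,b)=\mu+\eta$ and $d(c,e)=\mu'+\eta'$ for offsets $\eta<\eta'$. The case assumption gives $\eta>0$ and $d(a,c)>\kappa$. So there is an admissible $h$ with
\[
h(\mu+\eta)\ge\mu,\qquad h(d(a,c))\ge\kappa,\qquad h(\mu'+\eta')\ge\mu'+\eta .
\]
By \eqref{eq:squeeze}, the points $fa,fb,fc,fe$ violate the condition in $s_h$, a contradiction.

\emph{Case 2: some level $\xi_0$ has cofinality $\kappa$.} We show that all levels have cofinality at least $\kappa$. Then no level is below $\kappa$ and all offsets are $0$, which suffices.

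Let $\nu=\cf|u|$. By (S1) and (S2), there is a set $X\subseteq I(u)$ of size at most $\nu$ such that each member of $I(u)$ embeds into a member of $X$. We may build every $s_h$ from members of $X$. By \eqref{eq:squeeze}, the levels of the trees $\Phi(x)$, $x\in X$, are then unbounded in $\xi_0$. So $\nu\ge\kappa$.

Suppose that a level $\xi$ has cofinality less than $\kappa$; this includes successors. Choose fewer than $\kappa$ admissible maps $h_i$ such that every ordinal below $\xi$ is at most some $h_i(\xi)$. Since $\nu\ge\kappa$, the members of $I(u)$ used in all the $s_{h_i}$ lie in one proper initial segment $y$ of $u$. Since $\nu>\omega$, we have $y^\omega\lhd u$. Put $s=\Phi(y^\omega)$. Proposition~\ref{prop:Phi} and \eqref{eq:comp} give $h_i[t]\ll s\ll t$ for every $i$. By \eqref{eq:squeeze}, applied to a witness of $h_i[t]\ll s$, the tree $s$ has a level strictly between $h_i(\xi)$ and $\xi$ for every $i$. This is impossible, because $s$ has only finitely many levels.
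\end{proof}

Let $\pi_\kappa$ send each member of a $\kappa$-block to the start of that block, and fix all other ordinals. This map is weakly increasing. For $K=\{\kappa_1<\dots<\kappa_m\}$ put $\pi_K=\pi_{\kappa_m}\circ\dots\circ\pi_{\kappa_1}$. It takes values in $\Lambda_K$, and $\pi_K(\xi)\le\xi$. Also, $\pi_K(\xi)\ge\kappa_m$ whenever $\xi\ge\kappa_m$.

\begin{lemma}\label{lem:collapse}
Let $X$ be a set of trees that are $\kappa$-synchronous for all $\kappa\in K=\{\kappa_1<\dots<\kappa_m\}$. Let $P$ be a set of trees that contains $\pi_K[C]$ for every $\kappa_m$-component $C$ of a member of $X$. Then
\[
X\qe\T_{\kappa_1}(\T_{\kappa_2}(\cdots\T_{\kappa_m}(P)\cdots)).
\]
\end{lemma}

\begin{proof}
First let $K=\{\kappa\}$. Form $t/\kappa$ as in Lemma~\ref{lem:contract}, with one specific choice: if $C$ has levels in $\kappa$-blocks, let $d(C,C)$ be their common offset. Synchrony makes this choice permissible. Then replace each label $C$ by $\pi_\kappa[C]$.

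Let $F$ be a homomorphism between two of the resulting trees, and let $f$ witness $\pi_\kappa[C]\le\pi_\kappa[FC]$. Suppose that $d(a,b)>d(fa,fb)$ for some points of $C$. Then these two ordinals have the same image under $\pi_\kappa$, so they lie in one $\kappa$-block. Comparing their offsets gives $d(C,C)>d(FC,FC)$, a contradiction. So $f$ witnesses $C\le FC$, and the proof of Lemma~\ref{lem:contract} applies.

For $m>1$, this case gives $X\qe\T_{\kappa_1}(X')$, where $X'$ consists of the trees $\pi_{\kappa_1}[C]$ for the $\kappa_1$-components $C$ of members of $X$. Let $\kappa>\kappa_1$ be in $K$. The map $\pi_{\kappa_1}$ sends $[0,\kappa)$ into itself, each $\kappa$-block into itself, and the remaining ordinals among themselves. It changes an offset $\eta$ to $\pi_{\kappa_1}(\eta)$. So the members of $X'$ are $\kappa$-synchronous, and their $\kappa_m$-components are images under $\pi_{\kappa_1}$ of $\kappa_m$-components of members of $X$. Now induct on $m$.
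\end{proof}

\subsection{Maximal order types}

We begin with the bound that holds for all lengths.

\begin{theorem}\label{thm:bounds}
Let $Q$ be a non-empty wqo, let $\alpha\ge\omega^\omega$, and let $\gamma$ be the least ordinal with $\alpha\le\omega^\gamma$. Then
\[
o(s^F_\alpha(Q))<E_{\gamma^*}(o(Q)+2).
\]
If $\gamma\in\Lambda$, in particular if $\alpha$ is countable, and $w(Q)\ge\omega^2$, then
\[
o(s^F_\alpha(Q))\ge w(i^F_\alpha(Q))\ge E_{\gamma^*}(w(Q)).
\]
\end{theorem}

\begin{proof}
We have $i^F_\alpha(Q)=i^F_{\omega^\gamma}(Q)$, so the lower bound follows from Theorems~\ref{thm:corr}(2) and~\ref{thm:trees}(2).

The claimed upper bound is an epsilon number, and $s^F_\alpha(Q)\qe i^F_\alpha(Q)^{<\omega}$. By Proposition~\ref{prop:facts}(3), it suffices to prove the bound for $i^F_{\omega^\gamma}(Q)$. Choose $K$ by Lemma~\ref{lem:count}(2). If $K$ is empty, then $\gamma^*=\gamma$, and we use Proposition~\ref{prop:Phi} and Corollary~\ref{cor:upper}.

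Otherwise let $K=\{\kappa_1<\dots<\kappa_m\}$. Let $P$ consist of the leaves and the trees with all levels in $\Lambda_K\cap[\kappa_m,\gamma)$. Since $\kappa_m^K=\kappa_m$, this is a copy of $\T_\delta(Q)$, where $\kappa_m+\delta=\gamma^*$. Proposition~\ref{prop:sync} and Lemma~\ref{lem:collapse} give
\[
i^F_{\omega^\gamma}(Q)\qe\T_{\kappa_1}(\cdots\T_{\kappa_m}(P)\cdots).
\]
By Corollary~\ref{cor:upper}, the type of this qo is less than
\[
E_{\kappa_1}\circ\dots\circ E_{\kappa_m}\circ E_\delta(o(Q)+2)=E_{\gamma^*}(o(Q)+2).\qedhere
\]
\end{proof}

Let $\gamma\in\Lambda$ and $\xi\ge\omega^2$. By Proposition~\ref{prop:facts}(5), the best possible bound on $o(s^F_\alpha(Q))$ for wqos with $o(Q)=\xi$ lies between $E_{\gamma^*}(\xi)$ and $E_{\gamma^*}(\xi+2)$. At limit points of $\Lambda$ we obtain the exact value for every $Q$.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ be a limit point of $\Lambda$, and let $Q$ be a wqo with $o(Q)\ge2$. Then $s^F_{\omega^\lambda}(Q)$ and $i^F_{\omega^\lambda}(Q)$ both have maximal order type and width equal to
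\[
G_{\lambda^*}(o(Q)),
\]
where $G$ is given by Definition~\ref{def:G}.
\end{theorem}

\begin{proof}
Here $\lambda\in\Lambda$, and $\lambda^*$ is a limit ordinal. Write $S=s^F_{\omega^\lambda}(Q)$, $R=i^F_{\omega^\lambda}(Q)$ and $\theta=G_{\lambda^*}(o(Q))$. Theorems~\ref{thm:corr}(2) and~\ref{thm:trees}(1) give $w(S)\ge w(R)\ge\theta$.

We show that $o(R)\le\theta$. Take $K$, $\delta$ and $P$ as in the previous proof, with $\gamma=\lambda$. If $K$ is empty, use Proposition~\ref{prop:Phi} and Theorem~\ref{thm:trees}(1). Otherwise $\delta$ is a limit ordinal, and $o(P)=G_\delta(o(Q))$.

Fix $u\in R$. Choose $\zeta\in\Lambda\cap[\kappa_m,\lambda)$ with $\zeta\ge\hgt(\Phi(u))$, and put $r=J_\zeta(\Phi(u))\in P$. Let $v\in L_R(u)$, and let $C$ be a $\kappa_m$-component of $\Phi(v)$. Then $r\not\le\pi_K[C]$, since otherwise $\Phi(u)\le r\le\pi_K[C]\le\Phi(v)$. Lemma~\ref{lem:collapse} therefore gives
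\[
L_R(u)\qe\T_{\kappa_1}(\cdots\T_{\kappa_m}(L_P(r))\cdots).
\]
As $o(L_P(r))+2\le o(P)$, Corollary~\ref{cor:upper} yields
\[
o(L_R(u))<E_{\kappa_m}(G_\delta(o(Q)))=\theta .
\]

We pass from $R$ to $S$ as in \cite{CP}. For $u\in S$ we have $u^\omega\in R$, and (S1) gives
\[
L_S(u)\subseteq L_S(u^\omega)\qe L_R(u^\omega)^{<\omega}.
\]
The last qo has type less than the epsilon number $\theta$. Hence $o(S)\le\theta$.
\end{proof}

\begin{corollary}\label{cor:explicit}
Let $o(Q)\ge2$.
\begin{enumerate}
\item For every limit ordinal $\lambda\le\omega_1$, we have $o(s^F_{\omega^\lambda}(Q))=G_\lambda(o(Q))$.
\item For every ordinal $\beta\ge1$, with $\kappa$ ranging over uncountable regular cardinals,
\[
o\bigl(s^F_{\omega^{\omega^\beta}}(Q)\bigr)=\begin{cases}
\varphi_\kappa(g_1(o(Q)))&\text{if }\beta=\kappa+1,\\
g_{\kappa+n}(o(Q))&\text{if $\beta=\kappa+n+1$ with }1\le n<\omega,\\
g_\beta(o(Q))&\text{otherwise.}
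\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\lambda^*=\lambda$. For (2), if $\xi<\omega^\beta$ then $\hat\xi\le\xi\cdot2+1<\omega^\beta$, so $\omega^\beta$ is a limit point of $\Lambda$. Lemma~\ref{lem:count}(1) gives $(\omega^\beta)^*$.
\end{proof}

For example, when $o(Q)=2$ we get the following values.
\[
\begin{array}{c|ccccccc}
\alpha&\omega^\omega&\omega^{\omega\cdot2}&\omega^{\omega^2}&\varepsilon_0&\Gamma_0&\omega_1&\omega_1^\omega\\\hline
o(s^F_\alpha(Q))&\varepsilon_0&\varepsilon_{\varepsilon_0}&\varphi_2(0)&\varphi_{\varepsilon_0}(0)&\varphi_{\Gamma_0}(1)&\varphi_{\omega_1}(1)&\varphi_{\omega_1}(\varepsilon_0)
\end{array}
\]

\begin{remark}
If $o(Q)=1$, sequences are compared by length, so $o(s^F_\alpha(Q))=\alpha$ for infinite $\alpha$. The value $\omega$ stated in \cite{CP} for $o(Q)=1$ and $\alpha=\omega^\omega$ is that of the indecomposable sequences.
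\end{remark}

Among countable lengths, the range of Corollary~\ref{cor:explicit}(1) cannot be extended.

\begin{corollary}\label{cor:function}
Let $\alpha\ge\omega^\omega$ be countable. Then $o(s^F_\alpha(Q))$ is a function of $o(Q)$ iff $\alpha=\omega^\lambda$ for a limit ordinal $\lambda$.
\end{corollary}

\begin{proof}
One direction has been proved. If $\alpha$ is not of this form, then $\omega^\gamma<\alpha\le\omega^{\gamma+1}$ for some $\gamma\ge\omega$. For a wqo $Q$ with $o(Q)=w(Q)=\omega^2$, Theorem~\ref{thm:bounds} gives
\[
o(s^F_\alpha(Q))\ge E_{\gamma+1}(\omega^2)=E_\gamma(\omega^\omega).
\]
Now let $Q$ be the ordinal $\omega^2$. Up to equivalence, $\T_1(Q)$ is a union of two copies of $Q$, so its type is at most $\omega^2\cdot2$. We have $i^F_\alpha(Q)\qe\T_\gamma(\T_1(Q))$ by Proposition~\ref{prop:Phi} and \eqref{eq:compose}. Corollary~\ref{cor:upper} and Proposition~\ref{prop:facts}(3) then give
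\[
o(s^F_\alpha(Q))<E_\gamma(\omega^2\cdot2+2)<E_\gamma(\omega^\omega).\qedhere
\]
\end{proof}

\section{Related Work and Further Questions}\label{sec:related}

The closest earlier work is that of Chopra and Pakhomov \cite{CP}. Their leaf-labelled trees are equivalent to $\T_\omega(Q)$. From their paper we took the analysis of the sets $L(t)$, the use of width and of the powerset bounds of \cite{Abriola}, and the passage from indecomposable to arbitrary sequences. Pakhomov and Sold\`a \cite{PS} identified the countable indecomposable sequences with a cumulative hierarchy of sets over $Q$, and Lemma~\ref{lem:I} is a form of their correspondence. Those sets are infinite well-founded trees. Proposition~\ref{prop:complete} replaces them by finite objects when only finitely many labels occur.

The order on graded trees is a variant of Selivanov's $h$-preorder, restricted to trees whose internal labels increase. For unrestricted internal labels, Friedman and Weiermann \cite{FW} and Smirnov \cite{Smirnov} obtain Veblen functions indexed by the type of the labels. With increasing labels, the indices are instead the exponents in its Cantor normal form. The functions $E_\gamma$ are essentially the hyperexponentials of Fern\'andez-Duque and Joosten \cite{FDJ}. Such compositions also govern the barrier Ramsey theorem of Marcone, Montalb\'an and Volpi \cite{MMV}.

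Two questions remain. First, for countable $\alpha\ge\omega^\omega$ outside Theorem~\ref{thm:main}, we have only the bounds of Theorem~\ref{thm:bounds}. An exact formula must involve invariants of $Q$ other than $o(Q)$, and we do not have one. Second, suppose that the ordinal $\gamma$ of Theorem~\ref{thm:bounds} lies in the interior of a maximal block starting at $\mu$. Then $\gamma^*=\mu^*+1$, and for $w(Q)\ge\omega^2$ our bounds are
\[
E_{\mu^*}(w(Q))\le o(s^F_\alpha(Q))<E_{\mu^*}(2^{o(Q)+2}).
\]
We have not determined when this extra exponential is needed, nor whether Theorem~\ref{thm:main} lists all uncountable lengths for which the type depends only on $o(Q)$.

\begin{thebibliography}{99}

\bibitem{Abriola} S.~Abriola, S.~Halfon, A.~Lopez, S.~Schmitz, Ph.~Schnoebelen, and I.~Vialard, \emph{Measuring well-quasi-ordered finitary powersets}, arXiv:2312.14587.

\bibitem{Altman} H.~Altman, \emph{Bounding finite-image sequences of length $\omega^k$}, arXiv:2409.03199.

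\bibitem{CP} A.~D. Chopra and F.~Pakhomov, \emph{Well-quasi-orders on finite trees and transfinite sequences}, Bull. Symb. Log. (2026), doi:10.1017/bsl.2026.10172, arXiv:2602.09830.

\bibitem{dJP} D.~H.~J. de Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{DSS} M.~D\v{z}amonja, S.~Schmitz, and Ph.~Schnoebelen, \emph{On ordinal invariants in well quasi orders and finite antichain orders}, Well-Quasi Orders in Computation, Logic, Language and Reasoning, Trends in Logic 53, Springer, 2020.

\bibitem{FDJ} D.~Fern\'andez-Duque and J.~J. Joosten, \emph{Hyperations, Veblen progressions and transfinite iterations of ordinal functions}, arXiv:1205.2036.

\bibitem{FW} H.~Friedman and A.~Weiermann, \emph{Some independence results related to finite trees}, Philos. Trans. Roy. Soc. A \textbf{381} (2023).

\bibitem{MMV} A.~Marcone, A.~Montalb\'an, and A.~Volpi, \emph{The barrier Ramsey theorem}, arXiv:2505.02544.

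\bibitem{NW} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{PS} F.~Pakhomov and G.~Sold\`a, \emph{On Nash-Williams' theorem regarding sequences with finite range}, arXiv:2405.13842.

\bibitem{Schmidt} D.~Schmidt, \emph{Well-partial orderings and their maximal order types}, Habilitationsschrift, Heidelberg, 1979; reprinted in Trends in Logic 53, Springer, 2020.

\bibitem{Smirnov} I.~Smirnov, \emph{Maximal order type and width of the $h$-preorder on finite labeled trees}, arXiv:2610.12513.

\end{thebibliography}

\end{document}
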